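\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\EM}{{\mathbb E}}
\newcommand{\PM}{{\mathbb P}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Cov}{{\rm Cov}}

\title{Dyson peak and logarithmic transport in the ground state \\ of the disordered Su-Schrieffer-Heeger chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the Su-Schrieffer-Heeger model the hoppings minimize the sum of an elastic and an electronic energy. Without disorder, the minimizers are dimerized and gapped. This work shows that, for every electron-lattice coupling and every strength of a bounded, absolutely continuous bond disorder, the ground state is unique and lies exactly on the topological phase transition. Its density of states has a Dyson peak, and the $q$-th moment of the position operator grows at least like $\log(T)^{2q-2}$. For weak disorder $\epsilon$, the density of kinks is of order $\epsilon^2$, while the weight of the Dyson peak diverges like $\epsilon^{-2}$. The mechanism is a hidden ferromagnetic structure which forces the logarithm of the zero mode to converge to a Brownian motion.
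\end{abstract}

\section{Introduction and overview}

A one-dimensional chiral Hamiltonian passes from one topological phase to another when its Lyapunov exponent at zero energy vanishes \cite{MSHP,PS}. For independent random hoppings, this critical point has two signatures. The density of states has a Dyson peak \cite{Dys,KV,DSS}, and wave packets spread on logarithmic scales. The latter was argued in \cite{BAK} by analogy with Sinai diffusion, and a rigorous lower bound was recently obtained in \cite{MS}. All these works take the hoppings as given and reach the critical point by the choice of their distribution. In the model of Su, Schrieffer and Heeger \cite{SSH} from which the subject originates, however, the hoppings are not given. They are fixed by the positions of the atoms, which adjust to the electrons. This is a strong effect. Kennedy and Lieb \cite{KL} proved that the clean chain avoids the critical point by dimerizing, and thus opens a gap in one of the two topological phases, see also \cite{LN,GKS}. One may therefore doubt that the critical behavior survives once the lattice is allowed to relax. This paper proves that it does, at all couplings and all disorder strengths, and that for weak disorder the relaxation even enhances it.

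\vspace{.2cm}

Such a picture has been expected in the physics literature. Mostovoy, Figge and Knoester \cite{MFK1,MFK2} argued, along the lines of Imry and Ma \cite{IM}, that arbitrarily weak bond disorder creates kinks in the ground state, with a density proportional to the variance of the disorder. Dyson peaks were found in effective models of Peierls chains in which the statistics of the dimerization is postulated \cite{FM,BK}. A rigorous treatment does not seem to be available. The difficulty is that each hopping of the ground state depends on the whole disorder configuration through a non-convex variational problem, with an interaction that is mediated by gapless electrons. The rounding theorems \cite{AW,AGL} suggest the absence of long-range order, but this is far too little for the spectral questions. On the other hand, the localization results \cite{Duc,MSc} for self-consistent random operators concern weak coupling in presence of a gap or a positive temperature.

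\vspace{.2cm}

Let us now set up the model. To a bounded non-negative sequence $t=(t_n)_{n\in\ZM}$ is associated the Jacobi matrix
$$
(H(t)\phi)_n\;=\;t_{n+1}\phi_{n+1}+t_n\phi_{n-1}\;,\qquad \phi\in\ell^2(\ZM)\;,
$$
so that the bond $n$ joins the sites $n-1$ and $n$. With two electrons in each level of negative energy, the total energy is formally
\begin{equation}
\label{eq-Energy}
\Ee(t)\;=\;\frac{\kappa}{2}\sum_n(t_n-\xi_n)^2\,-\,F(t)\;,\qquad F(t)\;=\;\Tr\,|H(t)|\;.
\end{equation}
Here $\kappa>0$ is the stiffness of the lattice and $\xi_n$ is the hopping of the unstrained bond. Negative hoppings need not be considered because $F$ only depends on the $|t_n|$. The disorder is
$$
\xi_n\;=\;1+\epsilon\,\omega_n\;,\qquad 0<\epsilon\leq 1\;,
$$
where the $\omega_n$ are centered i.i.d.\ random variables having a density, with $1+\omega_n\in[a,b]$ for some $a>0$. Up to a choice of units, this covers every distribution with a density and compact support in $(0,\infty)$. If $t$ and $t'$ differ on finitely many bonds, then $\Ee(t')-\Ee(t)$ is well-defined as a limit along finite chains, see Section~\ref{sec-Force}. A sequence $t$ is called a {\it ground state} if all these differences are non-negative. The integrated density of states and the Lyapunov exponent of $H(t)$ are denoted by $\Nn$ and $\gamma$.

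\begin{theo}
\label{theo-Dyson}
For all $\kappa>0$ and $\epsilon\in(0,1]$ there is almost surely exactly one ground state $t$. It is a stationary ergodic sequence, and it is the pointwise limit of the minimizers of finite open chains. The series
\begin{equation}
\label{eq-Sigma}
\sigma^2\;=\;\sum_{n\in\ZM}(-1)^n\,\Cov\big(\log t_0,\log t_n\big)
\end{equation}
has non-negative terms and $0<\sigma^2<\infty$. One has $\gamma(0)=0$ and, as $E\downarrow 0$,
\begin{equation}
\label{eq-Dyson}
\Nn(E)-\Nn(0)\;=\;\frac{\sigma^2+o(1)}{2\log(E)^2}\;,\qquad
\gamma(\imath E)\;=\;\frac{\sigma^2+o(1)}{|\log(E)|}\;.
\end{equation}
\end{theo}

The dynamics of an electron in the relaxed lattice is measured by
$$
P_T(R)\;=\;\EM\int_0^T\frac{d\tau}{T}\sum_{|n|>R}\big|\langle n|e^{-\imath H(t)\tau}|0\rangle\big|^2\;,\qquad
M_q(T)\;=\;q\int_0^\infty dR\;R^{q-1}P_T(R)\;.
$$
Thus $M_q(T)$ is the time- and disorder-averaged $q$-th moment of the position operator.

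\begin{theo}
\label{theo-Transport}
For all $\kappa>0$ and $\epsilon\in(0,1]$ there is $c>0$ such that, for $T$ sufficiently large and $1\leq R\leq\log(T)^2$, one has $P_T(R)\geq c/R$. In particular, with constants $c_q>0$,
$$
M_q(T)\;\geq\;c_q\,\log(T)^{2q-2}\quad\mbox{for }q>1\;,\qquad M_1(T)\;\geq\;c_1\log\log(T)\;.
$$
\end{theo}

For i.i.d.\ hoppings, \cite{MS} obtains the exponents $(q-1)/\alpha$ with $\alpha>\frac12$, in a finite volume that is tied to the time. Theorem~\ref{theo-Transport} reaches the endpoint of this range in infinite volume. The last result describes how the gapped clean chain is approached. Let us say that there is a {\it kink} at the bond $n$ if the alternation of strong and weak bonds fails there, namely if $(t_{n-1}-t_n)(t_n-t_{n+1})\geq 0$. The probability of this event is denoted by $\nu$.

\begin{theo}
\label{theo-Weak}
There are positive constants $c$, $C$ and $\epsilon_0$, depending only on $\kappa$ and the distribution of $\omega_0$, such that for $\epsilon\leq\epsilon_0$
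$$
c\,\epsilon^2\;\leq\;\nu\;\leq\;C\,\epsilon^2\;,\qquad
c\,\epsilon^{-2}\;\leq\;\sigma^2\;\leq\;C\,\epsilon^{-2}\;.
$$
\end{theo}

The first bound confirms the order of magnitude predicted in \cite{MFK1,MFK2}. The second should be compared with the rigid lattice $t=\xi$, for which $\sigma^2=\Var(\log\xi_0)$ is of order $\epsilon^2$. Hence the relaxation multiplies the weight of the Dyson peak by a factor of order $\epsilon^{-4}$.

\vspace{.2cm}

Let us next outline the proof. By chiral symmetry, $F$ is an integral of free energies of monomer-dimer systems \cite{HL} on a line. After a reversal of the order on every second bond, these are ferromagnetic. Section~\ref{sec-Deterministic} deduces that all minimizers lie between two extremal ones, by the comparison argument of Topkis \cite{Top}. It also bounds the energy needed to exchange pieces of two minimizers in terms of their mismatch, without using any gap. In Section~\ref{sec-Probabilistic} this is combined with an Imry-Ma argument. The idea of controlling a surface tension by the disagreement of extremal states is borrowed from the work of Aizenman and Peled \cite{AP} on the random field Ising model. Here it leads to an inequality which improves itself. The influence of a boundary at distance $\ell$ is first shown to decay like $\ell^{-\frac12}$, and after two more iterations it is summable. Consequently the logarithm of the zero mode satisfies an invariance principle. From there, Section~\ref{sec-Dyson} derives the Dyson peak and Section~\ref{sec-Dynamics} the dynamical bound, the latter by means of the two localization centers pointed out in \cite{MS}. Section~\ref{sec-Weak} proves Theorem~\ref{theo-Weak} with a quantitative version of the concavity argument of \cite{KL}. Section~\ref{sec-Comments} collects some comments, in particular on what remains open.

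\vspace{.2cm}

Throughout, $B=b+\frac{2}{\kappa}$. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they only depend on $\kappa$, $a$, $b$ and the distribution of $\omega_0$, but not on $\epsilon$.

\section{Relaxed chiral Jacobi matrices}
\label{sec-Deterministic}

This section is deterministic, and $\xi$ is any sequence with values in $[a,b]$.

\subsection{Electronic energy and bond forces}
\label{sec-Force}

For a finite chain with $N$ sites and $\eta>0$, set $Z_\eta=\det(\eta+\imath H)$. Expanding the determinant and using the symmetry of the spectrum gives
\begin{equation}
\label{eq-Dimer}
Z_\eta\;=\;\sum_{\Dd}\eta^{N-2|\Dd|}\prod_{n\in\Dd}t_n^2\;,\qquad
\Tr\,|H|\;=\;\frac{2}{\pi}\int_0^\infty d\eta\;\log\big(\eta^{-N}Z_\eta\big)\;.
\end{equation}
The sum runs over all matchings $\Dd$, namely all sets of pairwise non-adjacent bonds. The sites not covered by $\Dd$ are called monomers. Removing the bond $n$ leaves two chains with determinants $Z^-_\eta$ and $Z^+_\eta$, and
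\begin{equation}
\label{eq-Cut}
Z_\eta\;=\;Z^-_\eta\,Z^+_\eta\,\big(1+t_n^2\,l_n r_n\big)\;.
\end{equation}
Here $l_n$ and $r_n$ are the diagonal entries of $(\eta+\imath H)^{-1}$ for the left and the right chain, taken at the sites $n-1$ and $n$. They satisfy
\begin{equation}
\label{eq-Riccati}
l_n\;=\;\frac{1}{\eta+t_{n-1}^2\,l_{n-1}}\;,\qquad r_n\;=\;\frac{1}{\eta+t_{n+1}^2\,r_{n+1}}\;.
\end{equation}
Both lie in $(0,\frac1\eta]$, and in $[\frac{\eta}{\eta^2+B^2},\frac1\eta]$ if all hoppings are at most $B$. Being resolvent entries, they are also defined for infinite chains, and they are continuous under bounded pointwise convergence of $t$. Changing one bond at a time, \eqref{eq-Dimer}, \eqref{eq-Cut} and dominated convergence show that $F(t')-F(t)$ has an infinite volume limit whenever $t$ and $t'$ differ on finitely many bonds. This limit has the same continuity property. For $t_n>0$, the derivative of $F$ with respect to $t_n$ is
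\begin{equation}
\label{eq-Force}
f_n(t)\;=\;\frac{4}{\pi}\int_0^\infty d\eta\;\frac{t_n\,l_nr_n}{1+t_n^2\,l_nr_n}\;.
\end{equation}
The basic structure of the model is monotonicity with respect to the {\it staggered order}
$$
t\preceq t'\qquad\Longleftrightarrow\qquad(-1)^n(t'_n-t_n)\geq 0\quad\mbox{for all }n\;.
$$
The corresponding maximum and minimum are denoted by $\vee$ and $\wedge$.

\begin{lemma}
\label{lem-Force}
One has $0\leq f_n\leq 2$, and $(-1)^nf_n$ is non-decreasing in the staggered order. If $t\in[0,B]^\ZM$ and $t_{n+1}\geq a$, then increasing $t_n$ by $h$ within $[a,B]$ lowers $f_{n+1}$ by at least $c\,h$.
\end{lemma}

\noindent{\bf Proof.} The integrand in \eqref{eq-Force} is increasing in $l_nr_n\leq\eta^{-2}$. Hence it is at most $t_n/(\eta^2+t_n^2)$, which gives $f_n\leq2$. By \eqref{eq-Riccati}, $r_n$ decreases with $t_{n+1}$, increases with $t_{n+2}$, and so on, and similarly for $l_n$. Moreover, $f_n$ is non-decreasing in $t_n$ because the trace norm is convex. This proves the monotonicity. Finally, the $t_n$-derivative of the integrand of $f_{n+1}$ is
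$$
-\,\frac{2\,t_nt_{n+1}\,l_n\,l_{n+1}^2\,r_{n+1}}{(1+t_{n+1}^2l_{n+1}r_{n+1})^2}\;.
$$
It is negative for all $\eta$ and less than $-c$ for $\eta\in[1,2]$. \hfill$\Box$

\subsection{Comparison of minimizers}

Let $\Lambda$ be a finite interval of bonds. A sequence $u$ is called a {\it minimizer on $\Lambda$} if no modification inside $\Lambda$ lowers its energy. Its values outside $\Lambda$ are its boundary condition. As a function of $u_n$, the energy is strictly decreasing below $\xi_n$ and strictly increasing above $\xi_n+\frac2\kappa$, by Lemma~\ref{lem-Force}. Hence minimizers exist for every boundary condition, and they satisfy
\begin{equation}
\label{eq-EL}
u_n\;=\;\xi_n+\frac1\kappa\,f_n(u)\;\in\;[a,B]\;,\qquad n\in\Lambda\;.
\end{equation}
In particular, ground states take values in $[a,B]$. From now on, all boundary conditions are taken from $[0,B]^\ZM$. This set has a largest element $\zeta^+$, equal to $B$ on the even and $0$ on the odd bonds, and a smallest element $\zeta^-$ with the parities exchanged.

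\begin{proposi}
\label{prop-Compare}
There are minimizers $t^{\Lambda,\pm}$ on $\Lambda$ with boundary conditions $\zeta^\pm$ such that every minimizer $u$ on $\Lambda$ satisfies
$$
t^{\Lambda,-}\;\preceq\;u\;\preceq\;t^{\Lambda,+}\;.
$$
They only depend on $(\xi_n)_{n\in\Lambda}$ and are non-decreasing functions of $\xi$ in the staggered order. The differences $d^\Lambda_n=|t^{\Lambda,+}_n-t^{\Lambda,-}_n|$ do not increase when $\Lambda$ is enlarged. There is a constant $C_0\geq2$ such that
\begin{equation}
\label{eq-Harnack}
d^\Lambda_n\;\leq\;C_0\,d^\Lambda_{n+1}\;,\qquad n,\,n+1\in\Lambda\;.
\end{equation}
\end{proposi}

\noindent{\bf Proof.} Let $u$ and $u'$ be minimizers for data $\xi\preceq\xi'$ and boundary conditions $\zeta\preceq\zeta'$. Consider the bonds with $(-1)^n(u_n-u'_n)>0$, all of which lie in $\Lambda$, and move their values one after the other from $u'_n$ to $u_n$. This transforms $u\wedge u'$ into $u$, and $u'$ into $u\vee u'$. At each stage the second sequence dominates the first one, and the two agree on the bond that is being moved. By Lemma~\ref{lem-Force}, the derivative $(-1)^n(\kappa t_n-\kappa\xi_n-f_n)$ of the energy in the direction of the motion is not larger for the second sequence than for the first. Therefore
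$$
0\;\leq\;\Ee_{\xi'}(u\vee u')-\Ee_{\xi'}(u')\;\leq\;\Ee_\xi(u)-\Ee_\xi(u\wedge u')\;\leq\;0\;.
$$
Thus $u\vee u'$ is a minimizer for $(\xi',\zeta')$ and $u\wedge u'$ is one for $(\xi,\zeta)$. For fixed data, the compact set of minimizers is hence closed under $\vee$ and $\wedge$, so that it has a largest and a smallest element. Let $t^{\Lambda,+}$ be the largest one for $\zeta^+$ and $t^{\Lambda,-}$ the smallest one for $\zeta^-$. The two-sided bound and the monotonicity in $\xi$ then follow from the above. The monotonicity in $\Lambda$ holds because a minimizer on a larger interval is also one on $\Lambda$.

For \eqref{eq-Harnack}, let $v$ be obtained from $t^{\Lambda,-}$ by replacing its $n$-th entry by $t^{\Lambda,+}_n$. Then $t^{\Lambda,-}\preceq v\preceq t^{\Lambda,+}$, and \eqref{eq-EL} and Lemma~\ref{lem-Force} give
$$
\kappa\,d^\Lambda_{n+1}\;=\;\big|f_{n+1}(t^{\Lambda,+})-f_{n+1}(t^{\Lambda,-})\big|\;\geq\;\big|f_{n+1}(v)-f_{n+1}(t^{\Lambda,-})\big|\;\geq\;c\,d^\Lambda_n\;,
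$$
as claimed. \hfill$\Box$

\subsection{Cost of exchanging two minimizers}
\label{sec-Exchange}

Let us introduce the functions
$$
\lambda\;=\;\frac{1}{1+\eta/B}\;,\qquad g\;=\;\log\Big(1+\frac{B^2}{\eta^2}\Big)
$$
of $\eta$. The next lemma quantifies how fast the recursion \eqref{eq-Riccati} forgets distant bonds.

\begin{lemma}
\label{lem-Contract}
Let $\ell\geq2$ and $u,v\in[0,B]^\ZM$ with $u_k,v_k\geq a$ for $n<k\leq n+\ell$. Then
$$
\Big|\log\frac{r_n(u)}{r_n(v)}\Big|\;\leq\;\min\Big\{g\,,\;\frac4a\sum_{j=1}^\ell\lambda^{\max\{j,2\}}\,|u_{n+j}-v_{n+j}|\,+\,2\lambda^\ell g\Big\}\;.
$$
The mirrored statement holds for $l_n$.
\end{lemma}

\noindent{\bf Proof.} The bound by $g$ follows from the range of $r_n$. By \eqref{eq-Riccati}, the derivative of $\log r_k$ with respect to $\log(t_{k+1}^2r_{k+1})$ is $-\theta_k$, where
$$
\theta_k\;=\;\frac{t_{k+1}^2r_{k+1}}{\eta+t_{k+1}^2r_{k+1}}\;=\;1-\eta\,r_k\;.
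$$
The first expression gives $\theta_k\leq B^2/(\eta^2+B^2)\leq2\lambda^2$. Using the first one for $\theta_k$ and the second one for $\theta_{k+1}$, the Cauchy-Schwarz inequality implies
$$
\theta_k\,\theta_{k+1}\;\leq\;\Big(1+\frac{\eta}{B^2r_{k+1}}\Big)^{-1}\big(1+\eta\,r_{k+1}\big)^{-1}\;\leq\;\lambda^2\;.
$$
Hence a product of $j$ consecutive factors is at most $2\lambda^{\max\{j,2\}}$. Now view $\log r_n$ as a function of $\log t_{n+1},\ldots,\log t_{n+\ell}$ and $\log r_{n+\ell}$, and interpolate these variables linearly between their values for $u$ and $v$. The claim follows from the chain rule. \hfill$\Box$

\vspace{.2cm}

For $\ell\geq2$, let $\Lambda$ be the union of the three intervals
$$
\Lambda_-=\{-3\ell+1,\ldots,0\}\;,\qquad I=\{1,\ldots,2\ell\}\;,\qquad\Lambda_+=\{2\ell+1,\ldots,5\ell\}\;.
$$
Let $\Ee^\pm(\xi)$ be the minimum of $\frac\kappa2\sum_{n\in\Lambda}(u_n-\xi_n)^2-(F(u)-F(\zeta^\pm))$ over all $u$ that agree with $\zeta^\pm$ outside $\Lambda$, and set $D=\Ee^--\Ee^+$. These are Lipschitz functions of $\xi$. Since the minima are attained at $t^{\Lambda,\pm}$, one has $\partial_{\xi_n}\Ee^\pm=\kappa(\xi_n-t^{\Lambda,\pm}_n)$ wherever this partial derivative exists. Thus, for almost every value of $\xi_n$,
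\begin{equation}
\label{eq-Derivative}
(-1)^n\,\partial_{\xi_n}D\;=\;\kappa\,d^\Lambda_n\;.
\end{equation}
The mismatch of the extremal minimizers in the middle thirds of $\Lambda_\pm$ is recorded by
$$
\delta_j\;=\;d^{\Lambda_+}_{3\ell+j}+d^{\Lambda_-}_{1-\ell-j}\;,\qquad
\Theta\;=\;\int_0^\infty d\eta\;\min\Big\{g\,,\;\sum_{j=1}^\ell\lambda^{\max\{j,2\}}\delta_j+\lambda^\ell g\Big\}\;.
$$
It is crucial that $\Theta$ does not depend on the disorder in $I$.

\begin{proposi}
\label{prop-Exchange}
If $\xi$ and $\xi'$ agree outside $I$, then $|D(\xi')-D(\xi)|\leq C\,\Theta$.
\end{proposi}

\noindent{\bf Proof.} Let $u=t^{\Lambda,+}(\xi')$ and $v=t^{\Lambda,-}(\xi)$. Exchange their values on $J=\{1-\ell,\ldots,3\ell\}$ to obtain $\tilde u$ and $\tilde v$. These are trial configurations for $\Ee^+(\xi)$ and $\Ee^-(\xi')$ respectively. As $I\subset J$, the total elastic energy is unchanged, and therefore
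\begin{equation}
\label{eq-Exchange}
D(\xi')-D(\xi)\;\leq\;F(u)-F(\tilde u)+F(v)-F(\tilde v)\;.
\end{equation}
Let us evaluate the right side on a long finite chain. The exchange can be done in two steps: first exchange all bonds $k\geq1-\ell$, then exchange all bonds $k>3\ell$ back. For the second step, use \eqref{eq-Cut} with $n=3\ell$. The factors $Z^\pm_\eta$ drop out of the sum of the two logarithms, which hence changes by
$$
\log\frac{(1+Ar)(1+A'r')}{(1+Ar')(1+A'r)}\;=\;\int_{r'}^r\frac{dx}{x}\,\Big(\frac{Ax}{1+Ax}-\frac{A'x}{1+A'x}\Big)\;,
$$
with some $A,A'\geq0$ and $\{r,r'\}=\{r_{3\ell}(u),r_{3\ell}(v)\}$. The modulus of this is at most $|\log(r/r')|$. In the same way, the first step costs at most $|\log(l_{1-\ell}(u)/l_{1-\ell}(v))|$. On $\Lambda_\pm$, both $u$ and $v$ are minimizers for the same data, so that $|u_k-v_k|\leq d_k^{\Lambda_\pm}$ there by Proposition~\ref{prop-Compare}. Lemma~\ref{lem-Contract} and \eqref{eq-Dimer} now bound \eqref{eq-Exchange} by $C\Theta$, uniformly in the length of the chain. Interchanging $\xi$ and $\xi'$ concludes the proof. \hfill$\Box$

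\section{Probabilistic estimates for the ground state}
\label{sec-Probabilistic}

\subsection{Influence of the boundary condition}

A shift by one bond reverses the staggered order and exchanges $\zeta^+$ with $\zeta^-$. Hence
$$
m(\ell)\;=\;\EM\,d_n^{[n-\ell,n+\ell]}
$$
does not depend on $n$. It is non-increasing in $\ell$ and bounded by $B$. The following is the central estimate of the paper.

\begin{proposi}
\label{prop-Influence}
For all $\ell\geq1$, one has $m(\ell)\leq C\,(\epsilon^2\ell)^{-\frac43}$.
\end{proposi}

\noindent{\bf Proof.} With the increasing function $\Phi(x)=x\log(2+\frac1x)$, it will be shown that for $\ell\geq2$
\begin{equation}
\label{eq-Recursion}
m(8\ell)\;\leq\;\frac{C}{\epsilon\sqrt\ell}\;\Phi\Big(m(\ell)+\frac1\ell\Big)\;.
\end{equation}
This is sufficient. Indeed, set $y=\epsilon^2\ell$, note that $\frac1\ell\leq\frac1y$ and suppose that $y$ is large, as otherwise there is nothing to prove. Starting from $m\leq B$, three applications of \eqref{eq-Recursion} successively bound $m(\ell)$ by $Cy^{-\frac12}$, by $Cy^{-1}\log(y)$ and by $Cy^{-\frac32}\log(y)^2$.

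\vspace{.1cm}

For the proof of \eqref{eq-Recursion}, let us use the notations of Section~\ref{sec-Exchange} and first estimate $\Theta$. One has $\EM\,\delta_j\leq2m(\ell)$, as well as
$$
\sum_{j\geq1}\lambda^{\max\{j,2\}}\;\leq\;\frac{2B^2}{\eta(B+\eta)}\;,\qquad
\int_0^\infty d\eta\;\lambda^\ell g\;\leq\;C\,\frac{\log(\ell)}{\ell}\;.
$$
Set $x=m(\ell)+\frac1\ell$. Using the first entry of the minimum in $\Theta$ for $\eta\leq x$ and the second one for $\eta>x$ gives
\begin{equation}
\label{eq-Theta}
\EM\,\Theta\;\leq\;C\,\Phi(x)\;.
\end{equation}

Next comes an integration by parts which needs no regularity of the density $\varrho$ of $\omega_0$. The function $w(s)=\EM(\omega_0\,\chi(\omega_0>s))$ is positive in the interior of the convex hull of the support of $\omega_0$, and $\EM(\omega_0\varphi(\omega_0))=\int ds\,w(s)\varphi'(s)$ for Lipschitz functions $\varphi$. Let us call a bond $n$ {\it good} if $w(\omega_n)\geq\vartheta\varrho(\omega_n)$, and {\it bad} otherwise. Here $\vartheta>0$ is chosen so small that a bond is bad with probability at most $(2C_0^2)^{-1}$. If $Y\geq0$ is a bounded function of the other variables, \eqref{eq-Derivative} implies
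\begin{equation}
\label{eq-Parts}
\kappa\,\epsilon\,\vartheta\;\EM\big(Y\,\chi(n\mbox{ good})\,d_n^\Lambda\big)\;\leq\;\EM\big((-1)^n\omega_n\,Y\,D\big)\;.
\end{equation}

The bad bonds are dealt with by \eqref{eq-Harnack}. For $n\in I$, let $k_n$ be the number of consecutive bad bonds of $I$ immediately to the left of $n$, and set $Y_n=2C_0^{k_n}$. Then $Y_n$ is a function of $\omega_1,\ldots,\omega_{n-1}$ and $\EM\,Y_n^2\leq8$. For $j\leq\ell$, there is a good bond in $\{j,\ldots,2\ell\}$ except on an event of probability at most $2^{-\ell}$. If $n$ is the first one, then $d_j^\Lambda\leq C_0^{n-j}d_n^\Lambda$. Since $\Lambda$ has $8\ell$ bonds, it follows that
$$
\ell\,m(8\ell)\;\leq\;\sum_{j=1}^\ell\EM\,d_j^\Lambda\;\leq\;B\ell\,2^{-\ell}+\sum_{n\in I}\EM\big(Y_n\,\chi(n\mbox{ good})\,d_n^\Lambda\big)
\;\leq\;B\ell\,2^{-\ell}+\frac{\EM(SD)}{\kappa\epsilon\vartheta}\;,
$$
where \eqref{eq-Parts} was used and $S=\sum_{n\in I}(-1)^n\omega_nY_n$. This is a sum of martingale differences, so that $\EM\,S=0$ and $\EM\,S^2\leq C\ell$. Moreover, $S$ only depends on the disorder in $I$. Hence one may subtract from $D$ its value for vanishing disorder in $I$. By Proposition~\ref{prop-Exchange} and the independence of $\Theta$ and $S$,
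$$
\EM(SD)\;\leq\;C\;\EM\,\Theta\;\;\EM|S|\;\leq\;C\sqrt\ell\;\Phi(x)\;.
$$
The term $2^{-\ell}$ can be absorbed because $\epsilon\leq1$ and $x\geq\frac1\ell$. This proves \eqref{eq-Recursion}. \hfill$\Box$

\subsection{Random walk associated to the ground state}

By Proposition~\ref{prop-Compare}, the sequences $t^{\Lambda,\pm}$ converge monotonically as $\Lambda\uparrow\ZM$. Their limits are ground states because energy differences are continuous. Every ground state lies between them, and so does every limit point of minimizers of open chains, as these correspond to the boundary condition $0$. By Proposition~\ref{prop-Influence} the two limits agree almost surely. Hence there is a unique ground state $t$. By uniqueness it is a shift-covariant function of the i.i.d.\ disorder, and thus stationary and ergodic. Let us set
$$
X_n\;=\;\log t_n-\EM\log t_0\;,\qquad W_0\;=\;0\;,\qquad W_n-W_{n-1}\;=\;(-1)^nX_n\;,\qquad n\in\ZM\;.
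$$
Up to alternating signs, the two solutions of $H(t)\phi=0$ are $e^{W_n}$ on the odd sites and $e^{-W_n}$ on the even sites.

\begin{proposi}
\label{prop-Walk}
The terms in \eqref{eq-Sigma} are non-negative and $0<\sigma^2\leq C\epsilon^{-2}$. Moreover:
\begin{enumerate}
\item[{\rm(i)}] The linear interpolation of $s\mapsto L^{-\frac12}W_{sL}$ converges in distribution, uniformly on compact sets, to a Brownian motion with variance $\sigma^2$.
\item[{\rm(ii)}] There is $A<\infty$, depending on $\epsilon$, with $\|W_{k+n}-W_k\|_{5/2}\leq A\sqrt n$ for all $k\in\ZM$ and $n\geq1$.
\end{enumerate}
\end{proposi}

\noindent{\bf Proof.} The variables $(-1)^nX_n$ are non-decreasing functions of the independent variables $(-1)^k\omega_k$. Hence they are associated \cite{EPW}, namely any two non-decreasing functions of them have a non-negative covariance. In particular, the terms in \eqref{eq-Sigma} are non-negative and $\sigma^2\geq\Var(X_0)$. This variance is positive, since otherwise $t$, and by \eqref{eq-EL} also $\xi$, would be deterministic.

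Let $X_n^{(\ell)}$ be the conditional expectation of $X_n$ given the disorder in $[n-\ell,n+\ell]$. This disorder confines $X_n$ to an interval of length at most $\frac1a d_n^{[n-\ell,n+\ell]}$. Therefore
\begin{equation}
\label{eq-Local}
\|X_n-X_n^{(\ell)}\|_p\;\leq\;C\,m(\ell)^{\frac1p}\;,\qquad p\geq1\;.
\end{equation}
For $|n|>2\ell$, the variables $X_0^{(\ell)}$ and $X_n^{(\ell)}$ are independent, so that $|\Cov(X_0,X_n)|\leq Cm(\ell)$. Summing up and using Proposition~\ref{prop-Influence} gives $\sigma^2\leq C\epsilon^{-2}$.

The theorem of Newman and Wright \cite{NW} states that the invariance principle holds for every non-degenerate, stationary, associated sequence with finite variance and summable covariances, the limiting variance being the sum of the covariances. Applied to $X_{2k}-X_{2k-1}$, it gives (i).

For (ii), write $X_k=X_k^{(1)}+\sum_{j\geq0}(X_k^{(2^{j+1})}-X_k^{(2^j)})$. The $j$-th terms are centered, and they are independent along each residue class of $k$ modulo $2^{j+2}+1$. By the Marcinkiewicz-Zygmund inequality in each class and \eqref{eq-Local}, they contribute at most $C\sqrt{2^jn}\;m(2^j)^{\frac25}$ to the norm. This is summable in $j$ because $\frac43\cdot\frac25>\frac12$. The terms $X^{(1)}_k$ contribute at most $C\sqrt n$. \hfill$\Box$

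\subsection{Bound on the truncated variation}

For a sequence $S_0,\ldots,S_L$ and $\Gamma>0$, let us set
\begin{equation}
\label{eq-U}
U_\Gamma(S;L)\;=\;\max_{s\in\{-1,1\}^L}\Big(\sum_{n=1}^Ls_n(S_n-S_{n-1})\,-\,\Gamma\,N(s)\Big)\;,
\end{equation}
where $N(s)$ is the number of sign changes of $s$. The same definition applies to a continuous function $S$ on $[0,L]$, with piecewise constant signs, and the two notions agree for linear interpolations. It is enough to consider signs for which $S$ varies by at least $\Gamma$ over every interior stretch of constant sign, because otherwise reversing this stretch increases \eqref{eq-U}. The number of such stretches is controlled by the modulus of continuity of $S$. Hence $U_\Gamma(S;L)$ is jointly continuous in $\Gamma$ and $S\in C([0,L])$.

\begin{lemma}
\label{lem-U}
Suppose that $\|S_{k+n}-S_k\|_{5/2}\leq A\sqrt n$ for all $k$ and $n$. Then for $\Gamma\geq1$
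$$
\EM\,U_\Gamma(S;L)\;\leq\;\Gamma+C_A\,\frac L\Gamma\;.
$$
For fixed $K$, the variables $\Gamma^{-1}U_\Gamma(S;L)$ with $\Gamma\geq1$ and $L\leq K\Gamma^2$ are uniformly integrable.
\end{lemma}

\noindent{\bf Proof.} Write $S(Q)$ for the increment of $S$ over an interval $Q$. Then $0\leq U_\Gamma\leq\Gamma+\sum_Q(|S(Q)|-\Gamma)_+$, where $Q$ runs over the stretches of an optimal $s$. Each stretch is a disjoint union of dyadic intervals, with at most two of each length. Choose $j_0$ with $2^{j_0}\leq\Gamma^2<2^{j_0+1}$ and weights $c_j=c\,2^{-|j-j_0|/8}$ with $\sum_jc_j\leq\frac12$. Then
$$
U_\Gamma\;\leq\;\Gamma+\sum_{j\geq0}V_j\;,\qquad V_j\;=\;\sum_Q\big(|S(Q)|-c_j\Gamma\big)_+\;,
$$
where now $Q$ runs over all dyadic intervals of length $2^j$ in $[0,L]$. For $j\leq j_0$, the inequality $(x-y)_+\leq x^{5/2}y^{-3/2}$ gives $\EM\,V_j\leq C_A\frac L\Gamma\,2^{-(j_0-j)/16}$. For all $j$, the triangle inequality gives $\|V_j\|_{5/2}\leq AL2^{-j/2}\leq C_A\frac L\Gamma\,2^{-(j-j_0)/2}$. Summation proves the first claim. For the second one, note that each $V_j/\Gamma$ with fixed $j-j_0$ is bounded in $L^{5/2}$, while the sum over large $|j-j_0|$ is uniformly small in $L^1$. \hfill$\Box$

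\section{Dyson peak via imaginary energies}
\label{sec-Dyson}

The argument of this section applies to every stationary ergodic sequence in $[a,B]^\ZM$ satisfying (i) and (ii) of Proposition~\ref{prop-Walk}. It uses the well-known relation between this type of transfer matrix and the random field Ising chain \cite{DH}. Kotowski and Vir\'ag \cite{KV} derive the Dyson peak by counting oscillations, and also allow for dependent hoppings under a condition on the decay of correlations. Here only the following case of their result is needed, in order to identify a constant: for i.i.d.\ hoppings, the density of states measure of $(-E,E)$ is $(\Var(\log t_0)+o(1))\log(E)^{-2}$ as $E\downarrow0$.

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Dyson}. In view of Section~\ref{sec-Probabilistic}, only the spectral claims remain. Let $\eta=e^{-\Gamma}<1$. For the chain with bonds $1,\ldots,L$, set $\widehat Z_L=Z_\eta/(t_1\cdots t_L)$. The Thouless formula \cite{Tes} states
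\begin{equation}
\label{eq-Thouless}
\gamma(z)\;=\;\int\Nn(dE)\,\log|z-E|\,-\,\EM\log t_0\;,
\end{equation}
so that $\gamma(\imath\eta)=\lim_L\frac1L\,\EM\log\widehat Z_L$. Let us cut a long chain into blocks with $L+1$ sites. By \eqref{eq-Cut}, each cut changes $\log Z_\eta$ by at most $g\leq2\Gamma+C$. Hence
\begin{equation}
\label{eq-Blocks}
\big|(L+1)\gamma(\imath\eta)-\EM\log\widehat Z_L\big|\;\leq\;2\Gamma+C\;.
\end{equation}

To a set $\Dd$ of bonds let us associate the signs $s_n=(-1)^n$ for $n\in\Dd$ and $s_n=-(-1)^n$ otherwise. A sign change then occurs at those interior sites at which both adjacent bonds are in $\Dd$ or both are not. For a matching, the sign changes are thus the interior monomers. Its weight in $\widehat Z_L$ is $\exp(\sum_ns_n(-1)^n\log t_n)$ times a factor $\eta$ for each monomer. Replacing $\log t_n$ by $X_n$ changes the exponent by at most $C(N(s)+1)$. Since $\sum_sL^{-N(s)}\leq2e$, one finds
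$$
\log\widehat Z_L\;\leq\;U_{\Gamma-\log(L)-C}(W;L)+C\;,
$$
provided that the subscript is positive. Conversely, let $s$ be arbitrary and $\Dd$ the associated set. Keeping only the last bond of each run of consecutive bonds in $\Dd$ produces a matching. At most $N(s)$ bonds are removed, and there are at most $N(s)+2$ monomers. Therefore
$$
\log\widehat Z_L\;\geq\;U_{\Gamma+C}(W;L)-2\Gamma-C\;.
$$

Now fix $K$, choose $L=\lfloor K\Gamma^2\rfloor$ and let $\Gamma\to\infty$. Both subscripts are then $\Gamma(1+o(1))$. Let ${\cal B}$ be a standard Brownian motion. By Proposition~\ref{prop-Walk}, the continuity of $U$ and Lemma~\ref{lem-U}, both expectations of $\Gamma^{-1}U$ converge to $\EM\,U_1(\sigma{\cal B};K)=\EM\,U_1({\cal B};\sigma^2K)$. Together with \eqref{eq-Blocks},
$$
\limsup_{\Gamma\to\infty}\Big|\Gamma\,\gamma(\imath e^{-\Gamma})-\frac1K\,\EM\,U_1({\cal B};\sigma^2K)\Big|\;\leq\;\frac4K\;.
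$$
As $K$ is arbitrary, $\Gamma\,\gamma(\imath e^{-\Gamma})$ converges to $c_*\sigma^2$, where $c_*=\lim_K\frac1K\,\EM\,U_1({\cal B};K)$ is a universal constant. In particular, $\gamma(0)=0$ by monotone convergence in \eqref{eq-Thouless}.

Let $\mu(x)$ be the density of states measure of $[-e^{-x},e^{-x}]$, a non-increasing function of $x$. Subtracting \eqref{eq-Thouless} at $z=0$ shows
$$
G(\Gamma)\;=\;\gamma(\imath e^{-\Gamma})\;=\;\int_\RM dx\;\frac{\mu(x)}{1+e^{2(\Gamma-x)}}\;,\qquad
-G'(\Gamma)\;=\;\int_\RM dx\;\frac{\mu(\Gamma+x)}{2\cosh(x)^2}\;.
$$
Hence $G$ is convex, so that its asymptotics can be differentiated and $-\Gamma^2G'(\Gamma)\to c_*\sigma^2$. The last integral is an average of $\mu$ which gives
$$
\big(1-e^{-2\sqrt\Gamma}\big)\,\mu(\Gamma+\sqrt\Gamma)\;\leq\;-G'(\Gamma)\;\leq\;\mu(\Gamma-\sqrt\Gamma)+e^{-2\sqrt\Gamma}\;.
$$
Consequently $x^2\mu(x)\to c_*\sigma^2$. All of this also applies to i.i.d.\ hoppings, for which $\sigma^2=\Var(\log t_0)$, and the result of \cite{KV} then shows $c_*=1$. As the density of states is symmetric, \eqref{eq-Dyson} follows. \hfill$\Box$

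\section{Dynamics bound via zero modes}
\label{sec-Dynamics}

In this section, $H=H(t)$ and constants may depend on $\epsilon$. The strategy is to place a truncated zero mode at a maximum of $W$. If there is a minimum nearby, this state tunnels to the other sublattice in a time of order $e^{\sqrt R}$, where $R$ is the distance between the two. States of small energy on that sublattice avoid the maximum, so the particle must have moved. No information on eigenfunctions or level spacings is needed.

Let $\psi$ be supported by the even sites. Solving $(H\psi)_n=t_{n+1}\psi_{n+1}+t_n\psi_{n-1}$ recursively, in either direction, gives for even $x$ and $y$
\begin{equation}
\label{eq-Duhamel}
|\psi_y|\;\leq\;e^{W_x-W_y}|\psi_x|\,+\,C\sum_{n\;{\rm between}\;x\;{\rm and}\;y}e^{W_n-W_y}\,|(H\psi)_n|\;.
\end{equation}
Let $\varphi(s)=-|s|$ for $|s|\leq3$ and $\varphi(s)=s-6$ for $3\leq s\leq7$. For an even integer $R$, set $h=\frac16\sqrt R$ and consider the event
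$$
\Omega_R\;=\;\Big\{\big|W_n-h\,\varphi(n/R)\big|<\frac{h}{10}\;\mbox{ for all }-3R\leq n\leq7R\Big\}\;.
$$
Wiener measure gives positive weight to every open tube around a path starting at $0$. Hence Proposition~\ref{prop-Walk} implies $\PM(\Omega_R)\geq c$ for large $R$.

\begin{lemma}
\label{lem-Tunnel}
Let $R$ be large and $T\geq e^{5h}$. On $\Omega_R$, there is a unit vector $\phi$ supported by $(-R,R)$ such that
$$
\int_0^T\frac{d\tau}{T}\sum_{|x|>2R}\big|\langle x|e^{-\imath H\tau}\phi\rangle\big|^2\;\geq\;\frac13\;.
$$
\end{lemma}

\noindent{\bf Proof.} Let $\phi$ be the normalized vector proportional to $(-1)^{\frac{n-1}2}e^{W_n}$ on the odd sites with $|n|<R$, and zero elsewhere. The norm of the latter vector is at least $e^{W_1}\geq c$. As $H\phi$ is supported by the two sites $\pm R$, one has $\|H\phi\|\leq Ce^{-0.9h}$. By chiral symmetry, the restriction of $e^{-\imath H\tau}\phi$ to the even sites is $-\imath\psi(\tau)$, where $\psi(\tau)=\sin(H\tau)\phi$. Note that $\|\psi(\tau)\|\leq1$ and $\|H\psi(\tau)\|\leq\|H\phi\|$.

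Let us first show that $\psi(\tau)$ is small near the origin. For even $y\in[0,2R]$, apply \eqref{eq-Duhamel} with $x=3R$. On $\Omega_R$ one has $W_x-W_y\leq-0.8h$, and $W_n-W_y\leq0.2h$ for $y<n<x$. The same holds for $y\in[-2R,0]$ with $x=-3R$. Thus, uniformly in $\tau$,
\begin{equation}
\label{eq-Small}
|\psi_y(\tau)|\;\leq\;CR\,e^{-0.7h}\;,\qquad|y|\leq2R\;.
\end{equation}

It remains to show that $\psi(\tau)$ itself is not small. Let $\upsilon$ be the vector on the even sites which vanishes outside $(-R,7R]$ and solves $(H\upsilon)_n=\phi_n$ for all odd $n<7R$. By \eqref{eq-Duhamel} with $x=-R$, one has $|\upsilon_y|\leq CR\,e^{0.1h-W_y}$. As $W_y\geq-3.1h$ on the support and $W_{7R}\geq0.9h$, this gives
$$
\|\upsilon\|\;\leq\;CR^2e^{3.2h}\;,\qquad\|H\upsilon-\phi\|\;\leq\;B\,|\upsilon_{7R}|\;\leq\;CR\,e^{-0.8h}\;.
$$
Hence the spectral projection of $\phi$ on the energies $|E|\leq e^{-4h}$ has norm at most $CR^2e^{-0.8h}$. For all other energies, the average of $\sin(E\tau)^2$ over $[0,T]$ is at least $\frac12-e^{-h}$. Thus the time average of $\|\psi(\tau)\|^2$ is at least $\frac12-o(1)$ as $R\to\infty$. Together with \eqref{eq-Small}, the claim follows. \hfill$\Box$

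\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Transport}. Let $R$ be large and even with $R\leq(\frac65\log T)^2$, so that $T\geq e^{5h}$. Lemma~\ref{lem-Tunnel} and the Cauchy-Schwarz inequality show that on $\Omega_R$
$$
\sum_{|y|<R}\;\int_0^T\frac{d\tau}{T}\sum_{|x-y|>R}\big|\langle x|e^{-\imath H\tau}|y\rangle\big|^2\;\geq\;\frac13\;.
$$
By stationarity, the expectation of the left side is at most $2R\,P_T(R)$. Hence $P_T(R)\geq c/R$. As $P_T$ is non-increasing, this extends to all $R\in[1,\log(T)^2]$ with a smaller constant. Integration gives the bounds on the moments. \hfill$\Box$

\section{Kinks at weak disorder}
\label{sec-Weak}

For $\epsilon=0$, the energy per site of the chain with alternating hoppings $\alpha,\beta\geq0$ is
$$
e_2(\alpha,\beta)\;=\;\frac\kappa4\big((\alpha-1)^2+(\beta-1)^2\big)-\int_0^{2\pi}\frac{dk}{2\pi}\,\sqrt{\alpha^2+\beta^2+2\alpha\beta\cos k}\;.
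$$
Let $e_*$ be its minimum. It is not attained at the origin. Neither is it attained at a point $\alpha=\beta>0$, because an alternation $\pm\delta$ costs an elastic energy of order $\delta^2$ and increases the integral by order $\delta^2|\log\delta|$. This is the Peierls instability. By compactness, there is $\delta_0>0$ such that
\begin{equation}
\label{eq-Peierls}
e_2(\alpha,\beta)\leq e_*+\delta_0\qquad\Longrightarrow\qquad|\alpha-\beta|\geq\delta_0\;.
\end{equation}
For the disordered ground state $t$, let us define $\alpha\geq\beta>0$ and $\Delta$ by
$$
\alpha^2+\beta^2=\EM(t_0^2+t_1^2)\;,\qquad\alpha\beta=\EM(t_0t_1)\;,\qquad\Delta=\Var(t_0^2+t_1^2)+2\,\Var(t_0t_1)\;.
$$

\begin{lemma}
\label{lem-KL}
One has $e_2(\alpha,\beta)-e_*+c\,\Delta\;\leq\;\kappa\,\epsilon\;\EM(\omega_0t_0)$.
\end{lemma}

\noindent{\bf Proof.} Let ${\cal T}(A)=\EM\langle0|A|0\rangle$ be the trace per unit volume and set $e=\frac\kappa2\,\EM(t_0-1)^2-{\cal T}(|H|)$. Replacing $t$ on $\{1,\ldots,L\}$ by an alternating sequence realizing $e_*$ cannot lower the energy. Since $f_n\leq2$, this interval can be decoupled from the rest of the chain at a bounded cost. Taking expectations, dividing by $L$ and letting $L\to\infty$ therefore gives
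$$
e-\kappa\,\epsilon\;\EM(\omega_0t_0)\;\leq\;e_*\;.
$$
For a lower bound on $e$, note that $\EM(H^2)$ is the square of the Jacobi matrix with alternating hoppings $\alpha$ and $\beta$, and that ${\cal T}(H^4)-{\cal T}((\EM H^2)^2)=\Delta$. For small $c$, the function $\varphi(x)=\sqrt x+cx^2$ is concave on $[0,4B^2]$. Hence $A\mapsto\Tr\,\varphi(A)$ is concave on hermitian matrices with spectrum in this interval. Jensen's inequality for the compressions of $H^2$ to long intervals yields ${\cal T}(\varphi(H^2))\leq{\cal T}(\varphi(\EM H^2))$, namely
$$
{\cal T}(|H|)\;\leq\;{\cal T}\big(\sqrt{\EM H^2}\,\big)-c\,\Delta\;.
$$
Finally, $2\,\EM\,t_0\leq\|t_0+t_1\|_2=\alpha+\beta$, so that $\EM(t_0-1)^2\geq\frac12((\alpha-1)^2+(\beta-1)^2)$. Thus $e\geq e_2(\alpha,\beta)+c\Delta$. \hfill$\Box$

\vspace{.2cm}

\noindent{\bf Proof} of Theorem~\ref{theo-Weak}. The right side in Lemma~\ref{lem-KL} is at most $C\epsilon$. For small $\epsilon$, one hence has $\Delta\leq C\epsilon\leq1$, and $\alpha-\beta\geq\delta_0$ by \eqref{eq-Peierls}. The variables $(t_n\pm t_{n+1})^2$ have means $(\alpha\pm\beta)^2$ and variances at most $C\Delta$. Therefore
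\begin{equation}
\label{eq-Wells}
\big\|t_n+t_{n+1}-(\alpha+\beta)\big\|_2\,+\,\big\|\,|t_n-t_{n+1}|-(\alpha-\beta)\big\|_2\;\leq\;C\sqrt\Delta\;.
\end{equation}
In particular, $\|t_{n+1}-t_{n-1}\|_2\leq C\sqrt\Delta$. At a kink one has $|t_{n+1}-t_{n-1}|\geq|t_{n+1}-t_n|$. Chebyshev's inequality thus gives
\begin{equation}
\label{eq-Nu}
\nu\;\leq\;C\,\Delta\;.
\end{equation}

Next let us improve the bound on $\Delta$. Let $s_n\in\{-1,1\}$ be the sign of $(-1)^n(t_n-t_{n+1})$. It can only change at kinks. By \eqref{eq-Wells}, $t_n$ differs from $\frac12(\alpha+\beta)+\frac12(\alpha-\beta)(-1)^ns_n$ by at most $C\sqrt\Delta$ in $L^2$. With $S_n=\sum_{k=1}^n(-1)^k\omega_k$, stationarity and \eqref{eq-U} imply for every $\Gamma\geq1$
$$
\EM(\omega_0t_0)\;=\;\frac1L\sum_{n=1}^L\EM(\omega_nt_n)\;\leq\;C\sqrt\Delta+\frac CL\,\big(\EM\,U_\Gamma(S;L)+\Gamma L\nu\big)\;.
$$
Let $L\to\infty$ and use Lemma~\ref{lem-U} and \eqref{eq-Nu}. The right side is then at most $C(\sqrt\Delta+\Gamma^{-1}+\Gamma\Delta)$. Optimizing in $\Gamma$ gives $\EM(\omega_0t_0)\leq C\sqrt\Delta$. Now Lemma~\ref{lem-KL} shows $\Delta\leq C\epsilon\sqrt\Delta$, so that $\nu\leq C\Delta\leq C\epsilon^2$.

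The bound $\sigma^2\leq C\epsilon^{-2}$ is part of Proposition~\ref{prop-Walk}. Both lower bounds will hence follow from $\sigma^2\nu\geq c$. Let $L$ be even. If there is no kink in $\{1,\ldots,L\}$, then all differences $t_{2j}-t_{2j-1}$ in this interval have the same sign, and $|W_L|\geq\frac1B\sum_j|t_{2j}-t_{2j-1}|$. For small $\epsilon$, \eqref{eq-Wells} gives $\EM|t_0-t_1|\geq\frac{\delta_0}2$. Thus
$$
\EM|W_L|\;\geq\;\frac{L}{2B}\Big(\frac{\delta_0}2-BL\nu\Big)\;.
$$
On the other hand, $\EM\,W_L^2\leq\sigma^2L$ because the terms in \eqref{eq-Sigma} are non-negative. This first shows $\nu>0$. Choosing the largest even $L\leq\delta_0/(4B\nu)$ then gives $\sigma^2\geq cL\geq c/\nu$. \hfill$\Box$

\section{Comments and open questions}
\label{sec-Comments}

The functional \eqref{eq-Energy} also arises without phonons. Consider spinless fermions with hoppings $\xi_n$ and a particle-hole symmetric nearest neighbor repulsion $V>0$. A Slater determinant with density $\frac12$ on each site and real bond orders $\rho_n$ has the energy $-\sum_n(2\xi_n\rho_n+V\rho_n^2)$. Writing $-V\rho^2=\min_y(y^2/V-2y\rho)$ and minimizing first over the state leads to $\frac12\Ee$ with $\kappa=4/V$. Hence the three theorems also describe the symmetric Hartree-Fock theory of the interacting random hopping model, for every strength of the repulsion. They make no claim about the full many-body problem, nor about a lattice with quantum fluctuations.

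\vspace{.2cm}

While \eqref{eq-Dyson} gives exact asymptotics, Theorem~\ref{theo-Transport} is only a lower bound. The exponent $2q-2$ should be optimal: a fraction of order $\log(T)^{-2}$ of the states has energies comparable to a negative power of $T$, and these states extend over distances of order $\log(T)^2$. A proof of the upper bound would require Anderson localization at all non-zero energies for the correlated sequence $t$, which is not established here. It is also natural to expect that $\epsilon^{-2}\nu$ and $\epsilon^2\sigma^2$ converge as $\epsilon\to0$, with limits determined by the energy of a single kink. Finally, the density of the disorder only enters through \eqref{eq-Parts}. It remains open what happens for discrete distributions, where degenerate ground states may occur.

\begin{thebibliography}{99}

\bibitem{AGL} M.~Aizenman, R.~L.~Greenblatt, J.~L.~Lebowitz, {\sl Proof of rounding by quenched disorder of first order transitions in low-dimensional quantum systems}, J. Math. Phys. {\bf 53}, 023301 (2012).

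\bibitem{AP} M.~Aizenman, R.~Peled, {\sl A power-law upper bound on the correlations in the 2D random field Ising model}, Commun. Math. Phys. {\bf 372}, 865-892 (2019).

\bibitem{AW} M.~Aizenman, J.~Wehr, {\sl Rounding effects of quenched randomness on first-order phase transitions}, Commun. Math. Phys. {\bf 130}, 489-528 (1990).

\bibitem{BAK} D.~Bagrets, A.~Altland, A.~Kamenev, {\sl Sinai diffusion at quasi-1D topological phase transitions}, Phys. Rev. Lett. {\bf 117}, 196801 (2016).

\bibitem{BK} L.~Bartosch, P.~Kopietz, {\sl Singularities and pseudogaps in the density of states of Peierls chains}, Phys. Rev. Lett. {\bf 82}, 988 (1999).

\bibitem{DSS} J.~De Moor, C.~Sadel, H.~Schulz-Baldes, {\sl Footprint of a topological phase transition on the density of states}, Lett. Math. Phys. {\bf 113}, 96 (2023).

\bibitem{DH} B.~Derrida, H.~J.~Hilhorst, {\sl Singular behaviour of certain infinite products of random $2\times2$ matrices}, J. Phys. A {\bf 16}, 2641-2654 (1983).

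\bibitem{Duc} R.~Ducatez, {\sl Anderson localisation for infinitely many interacting particles in Hartree-Fock theory}, {\tt arXiv:1602.02896}.

\bibitem{Dys} F.~J.~Dyson, {\sl The dynamics of a disordered linear chain}, Phys. Rev. {\bf 92}, 1331-1338 (1953).

\bibitem{EPW} J.~D.~Esary, F.~Proschan, D.~W.~Walkup, {\sl Association of random variables, with applications}, Ann. Math. Statist. {\bf 38}, 1466-1474 (1967).

\bibitem{FM} M.~Fabrizio, R.~M\'elin, {\sl Coexistence of antiferromagnetism and dimerization in a disordered spin-Peierls model: exact results}, Phys. Rev. Lett. {\bf 78}, 3382 (1997).

\bibitem{GKS} D.~Gontier, A.~Kouand\'e, E.~S\'er\'e, {\sl Phase transition in the Peierls model for polyacetylene}, {\tt arXiv:2211.09588}.

\bibitem{HL} O.~J.~Heilmann, E.~H.~Lieb, {\sl Theory of monomer-dimer systems}, Commun. Math. Phys. {\bf 25}, 190-232 (1972).

\bibitem{IM} Y.~Imry, S.-K.~Ma, {\sl Random-field instability of the ordered state of continuous symmetry}, Phys. Rev. Lett. {\bf 35}, 1399 (1975).

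\bibitem{KL} T.~Kennedy, E.~H.~Lieb, {\sl Proof of the Peierls instability in one dimension}, Phys. Rev. Lett. {\bf 59}, 1309 (1987).

\bibitem{KV} M.~Kotowski, B.~Vir\'ag, {\sl Dyson's spike for random Schr\"odinger operators and Novikov-Shubin invariants of groups}, Commun. Math. Phys. {\bf 352}, 905-933 (2017).

\bibitem{LN} E.~H.~Lieb, B.~Nachtergaele, {\sl Stability of the Peierls instability for ring-shaped molecules}, Phys. Rev. {\bf B 51}, 4777 (1995).

\bibitem{MS} D.~Markovi\'c, H.~Schulz-Baldes, {\sl Logarithmic transport at topological phase transitions of one-dimensional chiral quantum systems}, {\tt arXiv:2609.28688}.

\bibitem{MSc} R.~Matos, J.~Schenker, {\sl Localization and IDS regularity in the disordered Hubbard model within Hartree-Fock theory}, {\tt arXiv:1906.10800}.

\bibitem{MSHP} I.~Mondragon-Shem, T.~L.~Hughes, J.~Song, E.~Prodan, {\sl Topological criticality in the chiral-symmetric AIII class at strong disorder}, Phys. Rev. Lett. {\bf 113}, 046802 (2014).

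\bibitem{MFK1} M.~V.~Mostovoy, M.~T.~Figge, J.~Knoester, {\sl Disorder-induced solitons in conjugated polymers}, {\tt arXiv:cond-mat/9703103}.

\bibitem{MFK2} M.~V.~Mostovoy, M.~T.~Figge, J.~Knoester, {\sl Density of neutral solitons in weakly disordered Peierls chains}, {\tt arXiv:cond-mat/9711107}.

\bibitem{NW} C.~M.~Newman, A.~L.~Wright, {\sl An invariance principle for certain dependent sequences}, Ann. Prob. {\bf 9}, 671-675 (1981).

\bibitem{PS} E.~Prodan, H.~Schulz-Baldes, {\sl Bulk and Boundary Invariants for Complex Topological Insulators}, (Springer, Cham, 2016).

\bibitem{SSH} W.~P.~Su, J.~R.~Schrieffer, A.~J.~Heeger, {\sl Soliton excitations in polyacetylene}, Phys. Rev. {\bf B 22}, 2099-2111 (1980).

\bibitem{Tes} G.~Teschl, {\sl Jacobi Operators and Completely Integrable Nonlinear Lattices}, (AMS, Providence, 2000).

\bibitem{Top} D.~M.~Topkis, {\sl Minimizing a submodular function on a lattice}, Oper. Res. {\bf 26}, 305-321 (1978).

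\end{thebibliography}
\end{document}
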